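\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\QQ}}
\newcommand{\Adele}{\mathsf{A}}
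\newcommand{\Closure}{\mathsf{C}}
\newcommand{\Norm}{\mathsf{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\enspace}

\begin{document}

\title[The Dynamical Brauer--Manin Obstruction for Power Maps]
{On the Dynamical Brauer--Manin Obstruction for Lines, Trinomials, and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be the $d^{\text{th}}$-power map on $\PP^N$ over a number
field~$K$. Hsia and Silverman proposed a local-global principle for the
intersection of an orbit with a subvariety~$V$. They proved it for
translated tori in~$\PP^2$, and for lines in~$\PP^2$ when the initial
point has a preperiodic coordinate. We prove it for all initial points
when $V$ is a line or a trinomial hypersurface in~$\PP^N$, provided that
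$K$ contains no $S_3$-extension. Over an arbitrary number field we prove
it for trinomials outside one explicit Galois-symmetric configuration.
Over~$\QQ$ we also prove it for the graph of every rational function. In
all of these results, any finite set of places may be discarded. The
proofs use Hilbert reciprocity in cyclotomic towers and the Baker--Brumer
theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The simplest way to show that an orbit of a dynamical system misses a
subvariety is to find a congruence that separates them. Hsia and
Silverman~\cite{HS} asked whether this method always succeeds. Their
question is modeled on Scharaschkin's description of the Brauer--Manin
obstruction for curves.

Let $K$ be a number field, let $\f:X\to X$ be a morphism of a projective
variety over~$K$, and let $V\subset X$ be a subvariety. Write
$V^{\text{pp}}_\f$ for the union of the $\f$-preperiodic subvarieties
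of~$V$ of positive dimension. Given a finite set~$S$ of places of~$K$, let
$\Closure_S\bigl(\Orbit_\f(P)\bigr)$ be the closure of the orbit of~$P$ in
$X(\Adele_K^S)=\prod_{v\notin S}X(K_v)$.

\begin{definition}
We call $V(K)$ \emph{Brauer--Manin $S$-unobstructed} if
\[
  \Orbit_\f(P)\cap V(K)
  =\Closure_S\bigl(\Orbit_\f(P)\bigr)\cap V(\Adele_K^S)
\]
for every $P\in X(K)$ whose orbit does not meet $V^{\text{pp}}_\f$.
\end{definition}

The definition in~\cite{HS} is the case $S=\emptyset$, and the property
becomes stronger as $S$ grows.

The main theorem of~\cite{HS} treats power maps on~$\PP^2$ and binomial
curves, that is, translates of tori. For lines, the same paper requires
that $P$ have a zero coordinate or two coordinates whose ratio is a root
of unity. Silverman and Voloch~\cite{SV} later treated finite subsets
of~$\PP^1$ for arbitrary rational maps. Preperiodic subvarieties were
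treated by Amerik, Kurlberg, Nguyen, Towsley, Viray, and
Voloch~\cite{AKNTVV} for \'etale maps, and by Nguyen~\cite{Nguyen} for
many split polynomial maps, including power maps. As far as we know, the
case of a line in~$\PP^2$ and a Zariski dense orbit of the power map has
remained open.

In Section~\ref{section:trinomial} (Theorem~\ref{thm:trinomial} and
Corollary~\ref{cor:trinomial}) we show that all trinomial hypersurfaces
and all lines in~$\PP^N$ are $S$-unobstructed for the power map, for
every~$S$, if $K$ contains no $S_3$-extension. This includes all abelian
fields and all fields whose degree is not divisible by~$6$. For trinomials
over other fields we leave out only one configuration, in which $S_3$
permutes the three terms through Galois conjugation. For example, if
$A,B,C,a,b,c$ are nonzero integers and no term of the sequence
\[
  Aa^{d^n}+Bb^{d^n}+Cc^{d^n},\qquad n\ge0,
\]
is zero, then there is a modulus that divides no term, and it may be
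chosen prime to any given positive integer. In Section~\ref{section:graph}
(Theorem~\ref{thm:graph} and Corollary~\ref{cor:conic}) we treat graphs of
rational functions over~$\QQ$, and we deduce that irreducible plane conics
over~$\QQ$ are unobstructed in the sense of~\cite{HS}.

These results follow from an ad\`elic property of rational functions
(Theorem~\ref{thm:key}), which is proved in Section~\ref{section:key}. As
in~\cite{HS,SV}, we look at primes modulo which one coordinate of the
orbit falls into a prescribed cycle. We have no control over the other
coordinate at any one such prime, so we combine all of them by Hilbert
reciprocity and pass to the limit in a cyclotomic tower. In
Section~\ref{section:hilbert} we show that the limit is a linear form in
$p$-adic logarithms.

\begin{remark}
We do not settle the question for power maps and arbitrary subvarieties.
Our method needs a monomial of degree one on a curve, so it does not apply
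to a general plane cubic or to a hyperplane with four terms. It also
leaves open the symmetric configuration mentioned above.
\end{remark}

\begin{remark}
When the exponents $d^n$ are replaced by arbitrary integers, the question
becomes Skolem's exponential local-global principle. Bartolome, Bilu, and
Luca~\cite{BBL} proved that principle when the bases generate a group of
rank one. See~\cite{HLT} for a family of three-term equations,
and~\cite{Thackeray} for an earlier use of power residue symbols in this
context.
\end{remark}

\section{Definitions and Notation}
\label{section:notation}

The following notation is used in all sections.

\begin{list}{}{\setlength{\labelwidth}{3em}\setlength{\labelsep}{1em}
\setlength{\leftmargin}{5em}\setlength{\itemsep}{2pt}}
\item[$K$] a number field.
\item[$S$] a finite set of places of $K$.
\item[$d$] an integer, $d\ge2$.
\item[$\f$] the map $[X_0,\dots,X_N]\mapsto[X_0^d,\dots,X_N^d]$ on $\PP^N$.
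\item[$\mu$] the group of roots of unity in $\Qbar$, with $m$-torsion $\mu_m$.
\item[$\go_v,\gm_v$] the valuation ring of the completion at a finite
place~$v$, and its maximal ideal.
\item[$\ord_v$] the valuation at $v$, with value group $\ZZ$.
\end{list}

By \emph{almost all}~$v$ we mean all but finitely many finite places. The
\emph{$p$-part} of an element of finite order in an abelian group is its
$p$-primary component.

\begin{definition}
A number field $K$ is \emph{$S_3$-free} if there are no fields
$k\subset k'\subset K$ such that $k'/k$ is Galois with group~$S_3$.
\end{definition}

\begin{definition}
A \emph{limit exponent} is an element $e=(e_p)$ of $\hat\ZZ=\prod\ZZ_p$ of
the form $e=\lim_{n\in\Ncal}d^n$, where $\Ncal$ is an infinite set of
positive integers.
\end{definition}

Thus $e_p=0$ if $p\mid d$, and $e_p\in\ZZ_p^*$ otherwise. On a torsion
abelian group, raising to the power~$e$ kills the $p$-parts with
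$p\mid d$ and permutes the elements of order prime to~$d$. For $\g\in K^*$,
the power $\g^e=\lim_{n\in\Ncal}\g^{d^n}$ exists in~$K_v$ whenever $\g$ is
a unit at~$v$. We put $0^e=0$. An identity among such powers that holds
for almost all~$v$ continues to do so if we enlarge~$K$ or apply an
automorphism of~$K$.

The conclusions of our theorems involve the following two statements about
a subvariety $V\subset\PP^N$ and a point $P=[P_0,\dots,P_N]\in\PP^N(K)$.
\begin{itemize}
\item[(i)]
$\Orbit_\f(P)\cap V(K)=\Closure_S\bigl(\Orbit_\f(P)\bigr)\cap V(\Adele_K^S)$.
\item[(ii)]
The orbit of $P$ is infinite, and $\f^n(P)\in V$ for all $n$ in an
infinite arithmetic progression.
\end{itemize}

\begin{remark}
\label{remark:pp}
If (ii) holds, then the orbit meets $V^{\text{pp}}_\f$. Indeed, let
$W\subset V$ be the Zariski closure of $\{\f^{a+qn}(P):n\ge0\}$, where
$a+qn$ is the progression. The descending chain of closed sets $\f^{qn}(W)$
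stabilizes at an infinite set in which points of the orbit are dense. The
map $\f^q$ permutes the irreducible components of this set, and one of
them has positive dimension. Hence $V(K)$ is $S$-unobstructed if every~$P$
satisfies (i) or~(ii).
\end{remark}

\begin{remark}
\label{remark:limit}
If (i) fails, then some $Q\in V(\Adele_K^S)$ lies in the closure of the
orbit but not in the orbit. So the orbit is infinite, and
$Q=\lim_{n\in\Ncal}\f^n(P)$ for an infinite set~$\Ncal$. Since $\hat\ZZ$
is compact, we may shrink~$\Ncal$ so that it defines a limit exponent~$e$.
Every form~$\Phi$ that vanishes on~$V$ then satisfies
\[
  \Phi(P_0^e,\dots,P_N^e)=0\quad\text{in $K_v$ for almost all $v$.}
\]
\end{remark}

\section{Power maps and trinomial hypersurfaces}
\label{section:trinomial}

Our first theorem allows a coefficient to vanish, so it includes the
binomial curves of~\cite{HS}.

\begin{theorem}
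\label{thm:trinomial}
Let $M_0,M_1,M_2$ be monomials of the same degree in $X_0,\dots,X_N$, let
$A_0,A_1,A_2\in K$, and let $V\subset\PP^N$ be given by
\begin{equation}
  \label{eqn:trinomial}
  V:A_0M_0+A_1M_1+A_2M_2=0.
\end{equation}
Let $P\in\PP^N(K)$ and put $\g_i=M_i(P_0,\dots,P_N)$. Then for every~$S$,
either \textup{(i)} holds, or \textup{(ii)} holds, or the following is
true\textup:
\begin{itemize}
\item[\upshape(iii)]
The $A_i$ and $\g_i$ are nonzero, and $\g_1/\g_0$ and $\g_2/\g_0$ are
multiplicatively independent. Further, for some $n\ge1$, every permutation
of the three coordinates is induced simultaneously on the points
$[A_0^n,A_1^n,A_2^n]$ and $[\g_0^n,\g_1^n,\g_2^n]$ by an automorphism
of~$\Qbar$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:trinomial}
In each of the following cases, $V(K)$ is Brauer--Manin $S$-unobstructed
for every~$S$.
\begin{itemize}
\item[\upshape(a)]
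$K$ is $S_3$-free and $V$ is given by~\eqref{eqn:trinomial}.
\item[\upshape(b)]
$K$ is $S_3$-free and $V$ is a line in~$\PP^N$.
\item[\upshape(c)]
$K$ is arbitrary and $V$ is given by~\eqref{eqn:trinomial}, where
the~$A_i$ are nonzero elements of an $S_3$-free subfield whose ratios are
not all roots of unity.
\end{itemize}
\end{corollary}

To state the result on which the proofs rest, suppose that $K/\QQ$ is
Galois, and fix a limit exponent~$e$ and an element $\a\in K^*$ that is
not a root of unity. Let $H$ be the group of all $\tau\in\Gal(K/\QQ)$ such
that
\[
  \tau\a=\rho_\tau\a^{\e(\tau)}
  \quad\text{with $\rho_\tau\in\mu$ and $\e(\tau)=\pm1$.}
\]
Then $\e$ is a character of~$H$. For $f\in K(T)$ and $\tau\in H$ we put
\[
  f_\tau(T)=f^\tau\bigl(\rho_\tau^e\,T^{\e(\tau)}\bigr),
\]
where $f^\tau$ is obtained by applying $\tau$ to the coefficients of~$f$.

\begin{theorem}
\label{thm:key}
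With this notation, let $\b\in K^*$ and suppose that
\begin{equation}
  \label{eqn:hyp}
  f(\a^e)=\b^e\quad\text{in $K_v$ for almost all $v$.}
\end{equation}
Then $\prod_{\tau\in H}f_\tau^{\e(\tau)}$ has no zeros or poles
in~$\Qbar^*$.
\end{theorem}

The proof is given in Section~\ref{section:key}. Note that applying
$\tau\in H$ to~\eqref{eqn:hyp} gives
\begin{equation}
  \label{eqn:hyptau}
  f_\tau(\a^e)=(\tau\b)^e\quad\text{in $K_v$ for almost all $v$.}
\end{equation}

Groups of rank at most one are handled with primitive divisors.

\begin{theorem}[Bang, Zsigmondy, Schinzel]
\label{thm:bang}
If $\g\in K^*$ is not a root of unity, then every sufficiently large
integer is the order of $\g$ modulo some prime of~$K$.
\end{theorem}
\begin{proof}
See~\cite{Schinzel}.
\end{proof}

The next proposition is a variant of the arguments in~\cite{HS,SV}. Here
$K$ need not be Galois.

\begin{proposition}
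\label{prop:rankone}
Let $e$ be a limit exponent, and let $\a\in K^*$ be an element that is not
a root of unity.
\begin{itemize}
\item[\upshape(a)]
If $\z\in K$ is a root of unity of order prime to~$d$, then
$\a^e\equiv\z\pmod{\gm_v}$ for infinitely many~$v$.
\item[\upshape(b)]
If $G\in K[T,T^{-1}]$ and $G(\a^e)=0$ for almost all~$v$, then $G=0$. In
particular, if $\g,\kappa\in K^*$ satisfy $\g^e=\kappa$ for almost
all~$v$, then $\g$ and $\kappa$ are roots of unity.
\item[\upshape(c)]
There is an infinite arithmetic progression, depending only on $K$
and~$e$, with the following property. Let $A_i\in K$, and let
$\g_i\in K^*$ be finitely many elements whose ratios generate a group of
rank at most one. If $\sum A_i\g_i^e=0$ for almost all~$v$, then
$\sum A_i\g_i^{d^n}=0$ for all $n$ in the progression.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Write $\z=\z_1^e$ with $\z_1$ a power of~$\z$. By
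Theorem~\ref{thm:bang}, the order of $\a/\z_1$ is a power of~$d$ modulo
infinitely many primes. At these primes $(\a/\z_1)^e\equiv1$.

(b) Applying (a) over $K(\z)$ shows that $G(\z)=0$ for every root of
unity~$\z$ of order prime to~$d$.

(c) The sequence $d^n$ is eventually periodic modulo $\#(\mu\cap K)$, and
it is congruent to~$e$ infinitely often. So it is congruent to~$e$ on an
infinite arithmetic progression. After dividing by one of the~$\g_i$, we
may write $\g_i=\rho_i\g^{k_i}$ with $\rho_i\in\mu\cap K$ and
$\g\in K^*\smallsetminus\mu$. By~(b) we have $\sum A_i\rho_i^eT^{k_i}=0$.
Now substitute $T=\g^{d^n}$.
\end{proof}

\begin{lemma}
\label{lemma:ranktwo}
Let $\g_0,\g_1,\g_2\in K^*$, with $\g_1/\g_0$ and $\g_2/\g_0$
multiplicatively independent, and let $A_0,A_1,A_2\in K$ be not all zero.
If a limit exponent~$e$ satisfies $\sum A_i\g_i^e=0$ for almost all~$v$,
then \textup{(iii)} holds.
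\end{lemma}
\begin{proof}
By Proposition~\ref{prop:rankone}(b), no $A_i$ is zero. We may assume that
$K/\QQ$ is Galois. Then \eqref{eqn:hyp} holds with
\[
  \a=\g_1/\g_0,\qquad \b=\g_2/\g_0,\qquad f(T)=-(A_0+A_1T)/A_2.
\]
In $\Qbar^*$, each $f_\tau$ has one zero and no pole. By
Theorem~\ref{thm:key}, the zero of~$f$ is also the zero of some $f_\tau$
with $\e(\tau)=-1$. This means that
\[
  \rho_\tau^e\,\tau(A_1/A_0)=A_0/A_1
  \quad\text{and}\quad
  f_\tau(T)=\kappa f(T)/T,
  \quad\text{where }\kappa=\frac{A_2/A_1}{\tau(A_2/A_0)}.
\]
Now \eqref{eqn:hyp} and~\eqref{eqn:hyptau} give $(\a\,\tau\b/\b)^e=\kappa$
for almost all~$v$, so $\a\,\tau\b/\b$ and $\kappa$ are roots of unity.
Hence, up to roots of unity, $\tau$ sends
\[
  \g_1/\g_0,\ \g_2/\g_0,\ A_1/A_0,\ A_2/A_0
  \quad\text{to}\quad
  \g_0/\g_1,\ \g_2/\g_1,\ A_0/A_1,\ A_2/A_1.
\]
For $n=\#(\mu\cap K)$, it therefore interchanges the first two coordinates
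of both points in~(iii). By symmetry we obtain the other transpositions,
and these generate~$S_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trinomial}]
Suppose that (i) fails. By Remark~\ref{remark:limit}, the orbit is infinite
and $\sum A_i\g_i^e=0$ for almost all~$v$. If all $A_i$ are zero, then (ii)
is clear. If the ratios of the nonzero~$\g_i$ generate a group of rank at
most one, then Proposition~\ref{prop:rankone}(c) gives~(ii). In the
remaining case, Lemma~\ref{lemma:ranktwo} gives~(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trinomial}]
Let $R$ be a nontorsion point of $\GG_m^2(\Qbar)\subset\PP^2(\Qbar)$, and
suppose that every permutation of its coordinates gives a Galois conjugate
of~$R$. Conjugate points have the same stabilizer in~$S_3$, so the
stabilizer of~$R$ is normal. It contains no $3$-cycle, because $R$ is not
torsion, and so it is trivial. The automorphisms of $\QQ(R)$ that permute
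the coordinates of~$R$ therefore form a group isomorphic to~$S_3$. This
excludes~(iii) in cases (a) and~(c), and these cases follow from
Remark~\ref{remark:pp}.

In case (b), suppose that (i) fails, and let $e$ be as in
Remark~\ref{remark:limit}. Any three coordinates satisfy a nontrivial
linear relation on the line~$V$. By Lemma~\ref{lemma:ranktwo} and the
previous paragraph, the ratios of the nonzero coordinates of~$P$ must
generate a group of rank at most one. Applying
Proposition~\ref{prop:rankone}(c) to the equations of~$V$ gives~(ii).
\end{proof}

\section{Power maps and graphs}
\label{section:graph}

For points with rational coordinates we can allow any number of terms. The
next theorem applies, for instance, to the closure in~$\PP^2$ of the graph
$y=f(x)$ of an arbitrary rational function.

\begin{theorem}
\label{thm:graph}
Let $\Phi\in K[X_0,\dots,X_N]$ be an irreducible form whose exponent
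vectors lie on two parallel lines, and let $V$ be the hypersurface
$\Phi=0$. Then for every~$S$ and every $P\in\PP^N(\QQ)$, either
\textup{(i)} or \textup{(ii)} holds. In particular, if $K=\QQ$, then
$V(\QQ)$ is Brauer--Manin $S$-unobstructed.
\end{theorem}
\begin{proof}
Suppose that (i) fails, and let $e$ be as in Remark~\ref{remark:limit}.
Consider the monomials of~$\Phi$ that do not vanish at~$P$. By
Proposition~\ref{prop:rankone}(c), we may assume that the ratios of their
values generate a group of rank at least two. Their exponent vectors then
span the affine plane containing the two lines. So a variable that occurs
in none of them does not occur in~$\Phi$, and no monomial of~$\Phi$
vanishes at~$P$.

We can write
\[
  \Phi=M_0\,G_0(\chi)+M_1\,G_1(\chi),
\]
where $M_0$ and $M_1$ are monomials of~$\Phi$, $\chi$ is a Laurent monomial
of degree zero in the variables of~$\Phi$, and $G_0,G_1\in K[T]$ have
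nonzero constant terms. Since $\Phi$ is irreducible, $G_0$ and~$G_1$ are
coprime. The rational numbers $\a=\chi(P)$ and $\b=(M_1/M_0)(P)$ are
multiplicatively independent, and \eqref{eqn:hyp} holds with
$f=-G_0/G_1$.

Replace $K$ by its Galois closure. Since $\a\in\QQ$, we have
$H=\Gal(K/\QQ)$ and $\e=1$. Theorem~\ref{thm:key} gives
$\prod f_\tau=\kappa T^n$ for some $\kappa\in K^*$ and $n\in\ZZ$. By
\eqref{eqn:hyptau} we get $(\b^{[K:\QQ]}\a^{-n})^e=\kappa$ for almost
all~$v$. Proposition~\ref{prop:rankone}(b) now contradicts the
independence of $\a$ and~$\b$.
\end{proof}

\begin{corollary}
\label{cor:conic}
Let $V\subset\PP^2$ be an irreducible conic over~$\QQ$. Then $V(\QQ)$ is
Brauer--Manin $S$-unobstructed for every finite set~$S$ of finite places.
\end{corollary}
\begin{proof}
Suppose that (i) fails for~$P$. By Proposition~\ref{prop:rankone}(c), we
may assume that the ratios of the nonzero coordinates of~$P$ generate a
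group of rank two. The three coordinates then have distinct absolute
values, so the orbit converges at the real place to a coordinate vertex,
say $[0,0,1]$. This vertex lies on~$V$. Hence $X_2$ occurs in the equation
of~$V$ only with exponents $0$ and~$1$, and Theorem~\ref{thm:graph}
applies.
\end{proof}

\section{Hilbert symbols and cyclotomic towers}
\label{section:hilbert}

In this section $p$ is a prime, and we use the following notation.

\begin{list}{}{\setlength{\labelwidth}{3em}\setlength{\labelsep}{1em}
\setlength{\leftmargin}{5em}\setlength{\itemsep}{2pt}}
\item[$F$] a Galois number field containing $\mu_{p^2}$, of class
number~$h$.
\item[$p^s$] the number of roots of unity of $p$-power order in~$F$.
\item[$\theta_j$] a root of unity of order $p^j$, with
$\theta_{j+1}^p=\theta_j$.
\item[$\lambda$] a fixed place of $F$ above~$p$.
\item[$\log$] the $p$-adic logarithm, normalized by $\log p=0$.
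\item[$\pi_w$] a generator of the $h^{\text{th}}$ power of the prime ideal
of a finite place~$w$ of~$F$.
\item[$B(t)$] the function $t/(1-t)$, with $B(\infty)=-1$.
\end{list}

For $j>s$ put $q=p^{j-s}$. The minimal polynomial of $\theta_j$ over~$F$
is $T^q-\theta_s$. The Galois group of $F(\theta_j)/F$ consists of the
maps $g_t:\theta_j\mapsto\theta_j^t$ with $t\equiv1\pmod{p^s}$. For a
finite place~$w$ of~$F$, the algebra $R_j=F_w\otimes_FF(\theta_j)$ is the
product of the completions of $F(\theta_j)$ at the places $W\mid w$. For
$x,y\in R_j^*$ we define $\la x,y\ra_w\in\ZZ/p^j\ZZ$ by
\[
  \prod_{W\mid w}(x,y)_W=\theta_j^{\la x,y\ra_w},
\]
where $(x,y)_W$ is the Hilbert symbol of order~$p^j$.

We recall some standard properties \cite[V.2, V.3, VI.8]{Neukirch}. The
pairing is bilinear, antisymmetric, and locally constant. It vanishes on
pairs of units if $w\nmid p$, and it satisfies
\[
  \la x,1-x\ra_w=0,\qquad \la g_tx,g_ty\ra_w=t\la x,y\ra_w.
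\]
Since $F$ is totally complex, Hilbert reciprocity says that
$\sum_w\la x,y\ra_w=0$ for $x,y\in F(\theta_j)^*$, the sum being over the
finite places. Finally, if $W\mid p$, the Artin symbol of a unit acts on
the roots of unity of $p$-power order through the inverse of its norm
to~$\QQ_p$. There are two mutually inverse conventions for the Hilbert
symbol, and we choose the one for which this gives
\begin{equation}
  \label{eqn:supplement}
  \la\theta_j,y\ra_w\equiv p^{-j}\log\Norm_{R_j/\QQ_p}(y)\pmod{p^{j-1}}
  \qquad\text{for $w\mid p$ and units $y$.}
\end{equation}

All limits in $j$ are taken along the sequence $j=s+n!$. Thus a given root
of unity~$b$ of order prime to~$p$ eventually satisfies $b^q=b$. The limit
of a sequence of classes in $\ZZ/p^j\ZZ$ means the limit in~$\ZZ_p$ of any
lifts. We write $\approx$ between two sequences whose difference tends
to~$0$.

\begin{lemma}
\label{lemma:negligible}
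There is a power of~$p$, depending only on $F$ and~$w$, that kills
$\la x,y\ra_w$ for all~$j$, all $x\in F_w^*$, and all
$y\in F_w^*\cdot\bigl(1+\gm_w\go_w[\theta_j]\bigr)$. In particular, any
sequence of such symbols tends to~$0$.
\end{lemma}
\begin{proof}
If $y\in F_w^*$, then $g_{1+p^s}$ fixes $x$ and~$y$, so $p^s$ kills
$\la x,y\ra_w$. Now let $y\in1+\gm_w\go_w[\theta_j]$. If $w\nmid p$, then
$y$ is a $p^j$-th power. If $w\mid p$, then raising $y$ to a fixed power
of~$p$ puts it in
\[
  1+p^2\go_w[\theta_j]=\exp\bigl(p^2\go_w[\theta_j]\bigr).
\]
So it suffices to treat $y=\exp(z\theta)$, where $z\in p^2\go_w$ and
$\theta$ is a power of~$\theta_j$. We may assume that $\theta\notin F$, so
$\theta$ has order $p^i$ with $i>s$. Put $t=1+p^{i-1}$. The elements
$g_t^k\theta$ with $0\le k<p$ form a coset of~$\mu_p$, so their sum is
zero. Hence $\prod_kg_t^ky=1$, and
\[
  (1+t+\dots+t^{p-1})\la x,y\ra_w=0.
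\]
The first factor is congruent to $p$ modulo~$p^2$, so $p$ kills
$\la x,y\ra_w$.
\end{proof}

An element $\s\in\Gal(F/\QQ)$ with $\s w=\lambda$ extends to an
isomorphism $F_w\to F_\lambda$. For $x\in F_w^*$ and any
$\s\in\Gal(F/\QQ)$, define an element of~$F_\lambda$ by
\[
  L_{w,\s}(x)=-\frac{\ord_w(x)}{h}\log\s\pi_w+
  \begin{cases}
    \log\s x&\text{if $\s w=\lambda$,}\\
    0&\text{otherwise.}
  \end{cases}
\]

The next formula is a limiting form of the explicit reciprocity laws of
Artin--Hasse and Iwasawa~\cite{Iwasawa}. The limits are weight-zero
analogs of Soul\'e characters; compare~\cite{NSW}. We give a direct proof,
since we need to allow $p=2$ and arbitrary ramification.

\begin{proposition}
\label{prop:limit}
Let $a,x\in F_w^*$. Put $b=0$ if $|a|_w<1$, and $b=\infty$ if $|a|_w>1$. If
$a$ is a unit, suppose that $b\in F$ is a root of unity of order prime
to~$p$ with $a\equiv b\pmod{\gm_w}$, and if $b=1$, suppose further that
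$a\equiv1\pmod{p\gm_w}$. Then
\begin{equation}
  \label{eqn:limit}
  p^s\lim_j\,\la x,1-a\theta_j\ra_w
  =\sum_{\s\in\Gal(F/\QQ)}\s\bigl(B(b\theta_s)\bigr)L_{w,\s}(x).
\end{equation}
For $b=\infty$, the right side also equals $p^s\lim_j\la x,\theta_j\ra_w$.
\end{proposition}
\begin{proof}
If $b=0$, both sides vanish by Lemma~\ref{lemma:negligible}. Otherwise,
put $E_j=\theta_j$ if $b=\infty$, and $E_j=1-b\theta_j$ if $b$ is a root
of unity. In the latter case $E_j$ divides $1-b^q\theta_s$ in
$\go_w[\theta_j]$. The element $1-b^q\theta_s$ divides~$p$, and it is a
unit if $b\ne1$. So in both cases the hypotheses give
\[
  (1-a\theta_j)/E_j\in F_w^*\cdot\bigl(1+\gm_w\go_w[\theta_j]\bigr).
\]
By Lemma~\ref{lemma:negligible} we may replace $1-a\theta_j$ by~$E_j$,
which is a unit at all places not above~$p$.

Suppose first that $x$ is a unit. If $w\nmid p$, both sides
of~\eqref{eqn:limit} vanish. If $w\mid p$, we must show that
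\begin{equation}
  \label{eqn:unitcase}
  p^s\lim_j\,\la x,E_j\ra_w
  =\Tr_{F_w/\QQ_p}\bigl(B(b\theta_s)\log x\bigr).
\end{equation}
For $b=\infty$ this follows at once from~\eqref{eqn:supplement}. Let $b$ be
a root of unity. Replacing $x$ by a power, we may assume that
$x\in1+p^2\go_w$. Then
\[
  y_j=\frac{1-bx\theta_j}{1-b\theta_j}\in1+p\go_w[\theta_j].
\]
We have $\la bx\theta_j,E_jy_j\ra_w=0$ and $\la b\theta_j,E_j\ra_w=0$.
Also $b$ is a $p^j$-th power, and $\la x,y_j\ra_w\approx0$ by
Lemma~\ref{lemma:negligible}. Hence
\[
  \la x,E_j\ra_w\approx-\la\theta_j,y_j\ra_w.
\]
Once $b^q=b$, we have $\Norm_{R_j/F_w}(y_j)=1-(x^q-1)B(b\theta_s)$. Since
$(x^q-1)/q$ tends to $\log x$, formula~\eqref{eqn:unitcase} now follows
from~\eqref{eqn:supplement}.

Next let $x=\pi_w$. Reciprocity expresses $\la\pi_w,E_j\ra_w$ as minus the
sum of the $\la\pi_w,E_j\ra_{w'}$ over the places $w'\mid p$ with
$w'\ne w$. Applying \eqref{eqn:unitcase} at these places gives
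\[
  p^s\lim_j\,\la\pi_w,E_j\ra_w
  =-\sum_{\s w\ne\lambda}\s\bigl(B(b\theta_s)\bigr)\log\s\pi_w,
\]
which is~\eqref{eqn:limit}. The general case follows, since $x^h$ is a
unit times a power of~$\pi_w$.
\end{proof}

We separate the contributions of different places by means of a
transcendence theorem.

\begin{theorem}[Baker, Brumer]
\label{thm:brumer}
If the $p$-adic logarithms of finitely many nonzero algebraic numbers are
linearly independent over~$\QQ$, then they are linearly independent
over~$\Qbar$.
\end{theorem}
\begin{proof}
See~\cite{Brumer} for units. The general case follows because $\log p=0$.
\end{proof}

For $a\in F^*$, put $\omega_w(a)=0$ if $|a|_w<1$ and $\omega_w(a)=\infty$
if $|a|_w>1$. If $a$ is a unit at~$w$, let $\omega_w(a)\in F_w$ be the
root of unity, of order prime to~$p$ and to the residue characteristic,
such that $a/\omega_w(a)$ has $p$-power order modulo~$w$.

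\begin{proposition}
\label{prop:identity}
Let $a,\eta\in F^*$. Suppose that $\eta$ has order prime to~$p$ modulo all
but finitely many of the places at which $a$ has $p$-power order. Let
$\Sigma$ consist of the places above~$p$ and the finite places at which $a$
or~$\eta$ is not a unit. Assume that $\omega_w(a)\in F\cup\{\infty\}$ for
all $w\in\Sigma$. Then for every prime $\gp\nmid p$ of~$F$,
\begin{equation}
  \label{eqn:identity}
  \sum_\s\ord_\gp(\s\eta)
  \Bigl(B\bigl(\omega_\gp(\s a)\,\s\theta_s\bigr)
  -B\bigl(\omega_\lambda(\s a)\,\s\theta_s\bigr)\Bigr)=0,
\end{equation}
where the sum is over the $\s\in\Gal(F/\QQ)$ with $\ord_\gp(\s\eta)\ne0$.
\end{proposition}
\begin{proof}
Choose $i$ so that $a'=a^{p^i}$ satisfies
$a'\equiv\omega_w(a)\pmod{p\gm_w}$ at every $w\in\Sigma$ where $a$ is a
unit. Let $W$ be a finite place of $F(\theta_j)$ not above~$\Sigma$. If
$1-a'\theta_j$ is not a unit at~$W$, then the order of~$a$ modulo~$W$ is a
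power of~$p$ that is at least~$p^j$. For large~$j$ this excludes the
finitely many exceptional places, so $\eta$ has order prime to~$p$
modulo~$W$ and is a $p^j$-th power in the completion. In either case
$(\eta,1-a'\theta_j)_W=1$. Therefore
\[
  \sum_{w\in\Sigma}\la\eta,1-a'\theta_j\ra_w=0
  \quad\text{for all large $j$.}
\]
By Proposition~\ref{prop:limit}, in the limit this becomes
\begin{multline*}
  \sum_{\s\in\Gal(F/\QQ)}
    B\bigl(\omega_\lambda(\s a)\,\s\theta_s\bigr)\log\s\eta\\
  =\sum_{\s\in\Gal(F/\QQ)}\sum_{w\in\Sigma}\frac{\ord_w(\eta)}{h}
    B\bigl(\omega_{\s w}(\s a)\,\s\theta_s\bigr)\log\s\pi_w.
\end{multline*}

An element of $F^*$ with logarithm zero has a power in $p^\ZZ$. So
$\log x\mapsto\ord_\gp(x)$ is a well-defined linear form on the $\QQ$-span
of $\log F^*$. By Theorem~\ref{thm:brumer}, it extends to an $F$-linear
form on the $F$-span. We apply this form to the last equation. Since
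$\ord_\gp(\s\pi_w)$ is $h$ if $\s w=\gp$ and is $0$ otherwise, we
obtain~\eqref{eqn:identity}.
\end{proof}

\section{Limit exponents and rational functions}
\label{section:key}

In this section we prove Theorem~\ref{thm:key}. We use the following
results of Liardet and Perucca.

\begin{theorem}
\label{thm:tools}
Let $\Gamma\subset K^*$ be a finitely generated group.
\begin{itemize}
\item[\upshape(a)]
An irreducible curve in $\GG_m^2$ over~$\Qbar$ that is not a translate of
a subtorus has only finitely many points $(x,y)$ such that
$x^n,y^n\in\Gamma$ for some $n\ge1$.
\item[\upshape(b)]
If $\Gamma$ is torsion-free and $m\ge1$, then there is a set of primes
of~$K$ of positive Dirichlet density modulo which $\Gamma$ has order prime
to~$m$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) is proved in~\cite{Liardet}. Part (b) is
\cite[Theorem~3.1]{Perucca}, applied to the point of a split torus whose
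coordinates are a basis of~$\Gamma$.
\end{proof}

We also need to analyze linear relations among values of~$B$. We have
\begin{equation}
  \label{eqn:B}
  B(t^{-1})=-1-B(t)
  \qquad\text{and}\qquad
  \frac1m\sum_{\z\in\mu_m}B(\z t)=B(t^m).
\end{equation}
The proof of the next lemma uses an idea of Sinnott~\cite{Sinnott}, namely
that powers with independent $r$-adic exponents behave like independent
variables.

\begin{lemma}
\label{lemma:poles}
Let $r$ be a prime, let $M\ge1$, and let $\Ecal\subset\ZZ_r$ be a finite
set. Let $\nu_0\in\Ecal$ be nonzero, with
$\Ecal\cap\QQ^*\nu_0\subset\{\pm\nu_0\}$. Then the following holds for all
sufficiently large~$i$.

In a field of characteristic zero, let $\vartheta$ be a root of unity of
order~$r^i$. For $1\le n\le M$, let $C_n$ be any element, let $u_n\ne1$ be
a root of unity of order prime to~$r$, and let $\nu_n\in\Ecal$. Suppose
that
\[
  \sum_{n=1}^M C_nB(u_n\vartheta^{m\nu_n})
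\]
is independent of $m\in(\ZZ/r^i\ZZ)^*$. Then for every root of unity~$u$,
\[
  \sum_{\nu_n=\nu_0,\ u_n=u}C_n\;-\sum_{\nu_n=-\nu_0,\ u_n=u^{-1}}C_n=0.
\]
\end{lemma}
\begin{proof}
The subgroup of $\ZZ_r$ generated by~$\Ecal$ is free of finite rank. We
regard it as the character group of a torus, and write $T^\nu$ for the
character given by~$\nu$. Let $C$ be the common value of the sums, and put
\[
  R=\sum_{n=1}^M C_nB(u_nT^{\nu_n})-C.
\]
Then $R\prod_n(1-u_nT^{\nu_n})=\sum_\nu c_\nu T^\nu$, where $\nu$ runs over
the sums of at most~$M$ elements of~$\Ecal$. For large~$i$, these finitely
many~$\nu$ are distinct modulo~$r^{i-1}$. The hypothesis with $m=1+rm'$
gives
\[
  \sum_\nu c_\nu\vartheta^\nu(\vartheta^{r\nu})^{m'}=0
  \quad\text{for all $m'\in\ZZ$.}
\]
The roots of unity $\vartheta^{r\nu}$ are distinct, so every $c_\nu$ is
zero and $R=0$.

Now consider a component of the divisor $uT^{\nu_0}=1$. By the hypothesis
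on~$\Ecal$, the only terms of~$R$ that can have a pole along it are those
with $(\nu_n,u_n)=(\nu_0,u)$ or $(-\nu_0,u^{-1})$. Their poles must cancel,
so the first identity in~\eqref{eqn:B} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
The first three steps are preparations. Step~4 rules out zeros and poles
of infinite multiplicative order, and Step~5 rules out roots of unity. We
fix a prime $\ell\mid d$.

\Step{1}{Symmetrization.}
We replace $f$ by $\prod_{\tau\in H}f_\tau^{\e(\tau)}$ and $\b$ by
$\prod_{\tau\in H}(\tau\b)^{\e(\tau)}$. By~\eqref{eqn:hyptau}, the
hypothesis~\eqref{eqn:hyp} still holds. Now $\tau\b=\b^{\e(\tau)}$ for
$\tau\in H$, so \eqref{eqn:hyptau} and Proposition~\ref{prop:rankone}(b)
give
\begin{equation}
  \label{eqn:symmetric}
  f_\tau=f^{\e(\tau)}\quad\text{for all $\tau\in H$.}
\end{equation}
Both \eqref{eqn:hyp} and~\eqref{eqn:symmetric} persist when $K$ is replaced
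by a larger Galois number field. So we may write
\[
  f(T)=\kappa T^{n_0}\prod_{c\in Z}(1-T/c)^{n_c},
\]
where $\kappa\in K^*$, $Z\subset K^*$ is finite, and $n_c\ne0$ for
$c\in Z$. We assume that $Z$ is nonempty and seek a contradiction.

For almost all~$v$, the elements $\kappa$, $\a$, $\b$, the $c\in Z$, and
their nonzero differences $c-c'$ are units. At such places
\eqref{eqn:hyp} forces $\a^e\not\equiv c\pmod{\gm_v}$. By
Proposition~\ref{prop:rankone}(a),
\begin{equation}
  \label{eqn:noregular}
  \text{$Z$ contains no root of unity of order prime to $d$.}
\end{equation}

\Step{2}{The component $e_r$ is irrational for infinitely many primes~$r$.}
The argument is like the one that relates rational $p$-adic zeros to
twisted rational zeros in~\cite{BLNOW}. Suppose that $e_r=a/b$ with
$a,b\in\ZZ$ and $b\ge1$. Let $v\mid r$ be a place at which \eqref{eqn:hyp}
holds. The exponent $be-a$ kills the pro-$r$ group $1+\gm_v$, so
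$\a^{be-a}$ and $\b^{be-a}$ are roots of unity. Hence $\a^e$ and~$\b^e$
have powers in the group generated by $\a$ and~$\b$.

The curve $y=f(x)$ is not a translate of a subtorus, because
$Z\ne\emptyset$. By Theorem~\ref{thm:tools}(a), there is a nonzero
$G\in K[T]$, independent of $r$ and~$v$, with $G(\a^e)=0$ in~$K_v$.
Proposition~\ref{prop:rankone}(b) shows that this cannot happen for almost
all~$v$.

\Step{3}{The choice of auxiliary primes.}
Choose roots of unity $\xi_1,\xi_2$ of $\ell$-power order such that $Z$,
$\xi_1^{-1}Z$, and $\xi_2^{-1}Z$ are pairwise disjoint. The functions
\[
  f(\xi_1T)/f(T)\qquad\text{and}\qquad f(\xi_2T)/f(T)
\]
are then multiplicatively independent modulo constants. By
Theorem~\ref{thm:tools}(a), the set $Y\subset\Qbar^*$ on which both take
values in~$\mu$ is finite. We enlarge~$K$ for the last time, so that it
contains $\xi_1$, $\xi_2$, $Y$, and~$\mu_{\ell^2}$. Let $\Gamma\subset K^*$
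be generated by all conjugates of~$\a$ and of the elements of $Y\cup Z$.

Let $\Sigma_0$ be a finite set of rational primes, containing those that
divide~$d$, such that $\kappa,\a,\b$ are units and \eqref{eqn:hyp} holds at
all finite places not above~$\Sigma_0$. Let $D$ be a positive integer
divisible by~$d$, by $\#(\mu\cap K)$, and by $\#(\go_v/\gm_v)^*$ for all
places~$v$ of~$K$ above~$\Sigma_0$.

If $Z\not\subset\mu$, fix $c_0\in Z\smallsetminus\mu$; otherwise put
$c_0=1$. Since $\mu$ is divisible, there is a homomorphism
$\psi:\Gamma\to\mu$ that is the identity on $\Gamma\cap\mu$ and has
$\psi(c_0)=1$. By Step~2, we can fix a prime~$r$ with
\[
  r\nmid D\cdot\#\psi(\Gamma)\qquad\text{and}\qquad e_r\notin\QQ.
\]
Since $\ZZ_r$ is uncountable, there is a homomorphism $k:\Gamma\to\ZZ_r$
whose values on a basis of $\Gamma$ modulo torsion are linearly independent
over~$\QQ(e_r)$. For $\g,\delta,\g',\delta'\in\Gamma$ and $t\in\QQ$, we
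then have the implication
\begin{multline}
  \label{eqn:generic}
  e_rk(\g)-k(\delta)=t\bigl(e_rk(\g')-k(\delta')\bigr)\\
  \Longrightarrow\quad
  \g=(\g')^t\text{ and }\delta=(\delta')^t\text{ in $\Gamma\otimes\QQ$.}
\end{multline}
Note also that if $\tau\in\Gal(K/\QQ)$ and $\tau\a=\a^t$ in
$\Gamma\otimes\QQ$, then $t=\pm1$, because $\tau$ has finite order. So
$\tau\in H$ and $t=\e(\tau)$.

Let $i$ be a large integer, let $\vartheta$ be a root of unity of
order~$r^i$, and put $K'=K(\psi(\Gamma),\vartheta)$. The lower bounds
on~$i$ needed below depend only on the data fixed before~$i$. The elements
$\g\,\psi(\g)^{-1}\vartheta^{-k(\g)}$ with $\g\in\Gamma$ form a
torsion-free group. We apply Theorem~\ref{thm:tools}(b) to this group with
$m=dr$. It gives infinitely many primes~$\gp$ of~$K'$, lying over rational
primes that split completely in~$K'$, such that
\begin{equation}
  \label{eqn:prime}
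  \begin{gathered}
  \text{the $r$-part of $\g$ modulo $\gp$ is $\vartheta^{k(\g)}$ for all
  $\g\in\Gamma$,}\\
  \text{and $c_0$ has order prime to $d$ modulo $\gp$.}
  \end{gathered}
\end{equation}
We fix such a~$\gp$ whose residue characteristic is prime to~$Dr$, is not
in~$\Sigma_0$, and is so large that $\Gamma$ and all conjugates of the
nonzero differences $c-c'$ with $c,c'\in Z$ consist of units at~$\gp$. We
extend $\gp$ to~$\Qbar$ and use the same letter for its restrictions.
Whenever $\s$ is an automorphism of a field containing~$K$, we write $\tau$
for its restriction to~$K$.

\Step{4}{The case $Z\not\subset\mu$.}
By~\eqref{eqn:prime}, there is a root of unity~$\z$, of order prime to~$d$
and to the residue characteristic, with $\z^e\equiv c_0\pmod\gp$. Put
\[
  a=\a/\z\qquad\text{and}\qquad\eta=f(\z^e).
\]
By~\eqref{eqn:noregular} we have $\eta\in\Qbar^*$. Among the factors
of~$\eta$, only $1-\z^e/c_0$ is a nonunit at~$\gp$. So
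$\ord_\gp(\eta)\ne0$.

At a place where $a$ has $\ell$-power order, we have $\a^e\equiv\z^e$. At
all but finitely many such places it follows that $\eta\equiv\b^e$, so
$\eta$ has order prime to~$\ell$. Hence Proposition~\ref{prop:identity}
applies with $p=\ell$, over a field~$F$ obtained from $K(\psi(\Gamma))$ by
adjoining finitely many roots of unity of order prime to~$\ell$, including
$\z$ and~$\vartheta$. This extension is unramified above~$\ell$, so $s$ is
bounded independently of $i$ and~$\gp$. We obtain
\begin{equation}
  \label{eqn:relation}
  \sum_\s\ord_\gp(\s\eta)\bigl(B(t_\s)-B(t'_\s)\bigr)=0,
\end{equation}
where
\[
  t_\s=\frac{\omega_\gp(\tau\a)\,\s\theta_s}{\s\z}
  \qquad\text{and}\qquad
  t'_\s=\frac{\omega_\lambda(\tau\a)\,\s\theta_s}{\s\z}.
\]

If $\ord_\gp(\s\eta)\ne0$, then $\s\z^e\equiv\tau c\pmod\gp$ for a unique
$c\in Z$, and the pair $(\tau,c)$ determines~$\s\z$. After we collect the
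terms with the same triple $(\tau,c,\s\theta_s)$, the number of terms
in~\eqref{eqn:relation} is bounded independently of $i$ and~$\gp$.
By~\eqref{eqn:prime}, the $r$-part of~$t_\s$ is $\vartheta^\nu$ with
\[
  \nu=k(\tau\a)-k(\tau c)/e_r.
\]
The element $t'_\s$ is $0$, $\infty$, or a root of unity. In the last case
its $r$-part is $\vartheta^{\nu'}$ with $\nu'=-k(\tau c)/e_r$, because
$\omega_\lambda(\tau\a)\in\mu_D$. All of these roots of unity have
nontrivial $\ell$-part.

Let $\Ecal$ be the set of all $\nu$ and~$\nu'$ given by these formulas, for
$\tau\in\Gal(K/\QQ)$ and $c\in Z$. Put $\nu_0=k(\a)-k(c_0)/e_r$.
By~\eqref{eqn:generic}, $\nu_0$ is nonzero and no $\nu'$ lies in
$\QQ^*\nu_0$. Moreover, $\nu\in\QQ^*\nu_0$ forces $\tau\in H$ and
$\nu=\e(\tau)\nu_0$. Let $I$ be the set of $\s$ in~\eqref{eqn:relation} for
which $\nu\in\QQ^*\nu_0$. It contains the identity.

The relation~\eqref{eqn:relation} has integer coefficients. So it is
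preserved by the automorphisms of $\QQ(\mu)$ that fix all roots of unity of
order prime to~$r$. Hence Lemma~\ref{lemma:poles} applies. Writing
$\e=\e(\tau)$, we find for every $t\in\mu$ that
\[
  \sum_{\s\in I,\ t_\s^\e=t}\e\,\ord_\gp(\s\eta)=0.
\]
We add these equations over all $t$ with $t^e=t_1^e$. Since
\[
  t_\s^{\e e}=\omega_\gp(\a)^e\,(\rho_\tau^e/\s\z^e)^\e,
\]
every $\s$ that occurs satisfies $\s\z^e=\rho_\tau^e\z^{\e e}$. For
such~$\s$, equation~\eqref{eqn:symmetric} gives
\[
  \s\eta=f^\tau(\s\z^e)=f_\tau(\z^e)=\eta^\e.
\]
So every term of the resulting sum equals $\ord_\gp(\eta)$, and the term
$\s=1$ occurs. This contradicts $\ord_\gp(\eta)\ne0$.

\Step{5}{The case $Z\subset\mu$.}
Here we use the tower for the residue characteristic~$p$ of~$\gp$. Recall
that $p$ is odd and $K_\gp=\QQ_p$. Choose a finite set~$\Mcal$ of positive
integers that represent all classes in $(\ZZ/r^i\ZZ)^*$ and are congruent
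to~$1$ modulo the prime-to-$r$ part of $p^2(p-1)D$. We apply
Section~\ref{section:hilbert} to the field~$F$ generated over~$K'$ by
$\mu_{p^2}$, $\mu_{p-1}$, $\mu_D$, and the $\mu_m$ with $m\in\Mcal$. Thus
$s=2$, and we take $\lambda=\gp$.

Let $\z$ range over $\bigcup_{m\in\Mcal}\mu_m$. We call a function of~$\z$
\emph{inessential} if it is an $F_\lambda$-linear combination of the
constant~$1$ and the functions
\[
  \s\bigl(B(b\z\theta_s)\bigr)
  \quad\text{with $b\in\mu_D$ and $\s\in\Gal(F/\QQ)$.}
\]
By~\eqref{eqn:B}, the average of an inessential function over~$\mu_m$ is
the same for all $m\in\Mcal$.

Fix $\xi\in\{\xi_1,\xi_2\}$ and put $g(T)=f(\xi T)/f(T)$. Write
$e=\lim_{n\in\Ncal}d^n$, and put
\[
  z=\z\theta_j,\qquad U=f(z)\b^{-d^n},\qquad
  U'=1-\frac{z}{\xi\a^{d^n}}.
\]
Here $n\in\Ncal$ is taken sufficiently large in terms of~$j$. In
particular, $d^n\equiv e\pmod{mp^j}$ for all $m\in\Mcal$.
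By~\eqref{eqn:noregular}, the order of $z/c$ for $c\in Z$ is divisible
by~$p$ and by a prime factor of~$d$. So $1-z/c$ is a global unit. We
compute $\la U,U'\ra_w$ at three kinds of places.

\smallskip
\emph{Places not above $\Sigma_0\cup\{p\}$.}
Let $W$ be such a place of $F(\theta_j)$. Then $U$ is a unit at~$W$. If
$U'$ is not a unit, then $z\equiv\xi\a^{d^n}$, and raising to the power~$e$
gives $z^{d^n}\equiv(\a^e)^{d^n}$. Both $z$ and~$\a^e$ have order prime
to~$d$ modulo~$W$, so $z\equiv\a^e$. By~\eqref{eqn:hyp} we get
$U\equiv\b^{e-d^n}$, so $U$ is a $p^j$-th power in the completion. Thus
$(U,U')_W=1$ in either case.

\smallskip
\emph{Places $w$ above $\Sigma_0$.}
We work modulo $p^j$-th powers in~$R_j^*$. These include $-1$, $\xi$, $\z$,
and all elements of $1+\gm_w\go_w[\theta_j]$. So $U$ becomes
\[
  \kappa\b^{-d^n}\theta_j^{n_0}\prod_{c\in Z}(1-c^{-1}\z\theta_j)^{n_c},
\]
and $U'$ becomes
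\[
  1\ \text{ if $|\a|_w>1$,}\qquad
  \a^{-d^n}\theta_j\ \text{ if $|\a|_w<1$,}\qquad
  1-b\z\theta_j\ \text{ if $|\a|_w=1$.}
\]
In the last case $b\in\mu_D$ is congruent to $(\xi\a^e)^{-1}$ and does not
depend on~$\z$. We expand $\la U,U'\ra_w$ by bilinearity, using
$d^n\equiv e_p\pmod{p^j}$. Symbols of two units vanish, and symbols of two
elements of~$F_w^*$ tend to zero. Each remaining symbol pairs one of
$\kappa,\a,\b$ with~$\theta_j$ or with some $1-b'\z\theta_j$, where
$b'\in\mu_D$. By Proposition~\ref{prop:limit}, the limit of
$\la U,U'\ra_w$ exists and is inessential.

\smallskip
\emph{Places $w$ above $p$.}
Put $x=\a^e\in F_w$ and $y=\xi x$. The reduction of $\z/y$ has nontrivial
$\ell$-part, so $1-z/y$ is a unit. By local constancy and~\eqref{eqn:hyp},
for large~$n$ we have
\[
  \la U,U'\ra_w=\bigl\la f(z)/f(x),\,1-z/y\bigr\ra_w.
\]
Since $i$ is large, no $\vartheta^{e_rk(\tau\a)}$ equals~$1$. So
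\eqref{eqn:prime} shows that $y$ has nontrivial $r$-part modulo~$w$. Hence
$y\not\equiv c$ for all $c\in Z$, and $g(x)=f(y)/f(x)$ is a unit. The
identity
\[
  \frac{1-z/c}{1-y/c}+\frac{1-z/y}{1-c/y}=1
\]
shows that the symbol of these two fractions is zero. With
Lemma~\ref{lemma:negligible}, this gives
\[
  \la1-z/c,1-z/y\ra_w\approx\la1-y/c,1-z/y\ra_w-\la1-c/y,1-z/c\ra_w.
\]
We also have $\la z,1-z/y\ra_w=\la y,1-z/y\ra_w$. Therefore
\[
  \la U,U'\ra_w\approx\la g(x),1-z/y\ra_w
  -\sum_{c\in Z}n_c\la1-c/y,1-z/c\ra_w.
\]
By Proposition~\ref{prop:limit}, the sum over~$c$ has an inessential limit.
To evaluate the first term, for $\tau\in\Gal(K/\QQ)$ put
\[
  x_\tau=(\tau\a)^e\in K_\gp,\qquad C_\tau=\log g^\tau(x_\tau),
\]
and let $t_\tau\in\mu_{p-1}$ be congruent to $(\tau\xi\cdot x_\tau)^{-1}$
modulo~$\gp$. Proposition~\ref{prop:limit} gives
\[
  p^s\lim_j\,\la g(x),1-z/y\ra_w
  =\sum_{\s w=\lambda}C_\tau B\bigl(t_\tau\,\s(\z\theta_s)\bigr).
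\]

\smallskip
We now add the contributions of all places. By reciprocity, the function
\[
  \sum_{\s\in\Gal(F/\QQ)}C_\tau B\bigl(t_\tau\,\s(\z\theta_s)\bigr)
\]
is inessential. Averaging over $\z\in\mu_m$, we see that
$\sum_\s C_\tau B(t_\tau^m\,\s\theta_s)$ is independent of $m\in\Mcal$.
Since $p$ is unramified in~$K$, for fixed~$\tau$ the element $\s\theta_s$
runs equally often over all roots of unity of order~$p^2$. For
$t\in\mu_{p-1}$ with $t\ne1$, the average of $B(t\theta)$ over these roots
of unity~$\theta$ is
\[
  \frac{p^2B(t^{p^2})-pB(t^p)}{p^2-p}=B(t).
\]
Each $t_\tau^m$ has nontrivial $\ell$-part, so we conclude that
\[
  \sum_{\tau\in\Gal(K/\QQ)}C_\tau B(t_\tau^m)
  \quad\text{is independent of $m\in\Mcal$.}
\]

The $r$-part of $t_\tau$ is $\vartheta^{-e_rk(\tau\a)}$, and raising to the
power~$m$ does not change its other parts. So Lemma~\ref{lemma:poles}
applies with $\Ecal=\{-e_rk(\tau\a)\}_\tau$ and $\nu_0=-e_rk(\a)$. Again
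writing $\e=\e(\tau)$, we obtain
\[
  \sum_{\tau\in H,\ t_\tau^\e=t_1}\e\,C_\tau=0.
\]
If $t_\tau^\e=t_1$, then comparing $\ell$-parts gives $\tau\xi=\xi^\e$.
Since $x_\tau=\rho_\tau^ex_1^\e$, equation~\eqref{eqn:symmetric} then gives
\[
  g^\tau(x_\tau)=f_\tau(\xi x_1)/f_\tau(x_1)=g(x_1)^\e.
\]
So every term of the last sum equals~$C_1$, and therefore $C_1=0$. Thus the
unit $f(\xi x_1)/f(x_1)$ is a root of unity.

This holds for both $\xi=\xi_1$ and $\xi=\xi_2$. Hence $x_1$ is algebraic
over~$K$ and is conjugate over~$K$ to an element of~$Y$. As $Y\subset K$,
we have $x_1\in Y$. Comparing $r$-parts modulo~$\gp$ gives
\[
  e_rk(\a)\equiv k(x_1)\pmod{r^i}.
\]
But \eqref{eqn:generic} with $t=0$ shows that $e_rk(\a)\ne k(\delta)$ for
each of the finitely many $\delta\in Y$. So the congruence is impossible
for large~$i$. This contradiction shows that $Z$ is empty and proves
Theorem~\ref{thm:key}.
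\end{proof}

\end{document}
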